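\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\1{{\mathbf 1}}
\def\cT{{\mathcal T}}
\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\cU{{\mathcal U}}
\DeclareMathOperator{\interior}{Int}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A'}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A criterion for stabilization]{A criterion for the stabilization of monomial maps}
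\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which monomial maps can be made 1-stable, without passing to an iterate, by a simplicial refinement of an arbitrary fan. Every eigenvalue of maximal modulus among its Galois conjugates must have a power that is a Perron number, and the minimal polynomial of the first such power must be the characteristic polynomial of a nonnegative rational matrix. This is the optimal form of a theorem of Jonsson and Wulcan. Part of the obstruction persists for nontoric modifications. When the eigenvalues are integers of distinct moduli, we obtain a smooth stable model, in any dimension.
\end{abstract}

\maketitle

\section*{Introduction}

A dominant rational selfmap $f$ of a projective variety $X$ is \emph{1-stable} if its action on divisor classes satisfies $(f^n)^*=(f^*)^n$ for all $n$, see~\cite{Sibony}. The growth of degrees is then governed by a single linear operator. The stabilization problem asks for a birational morphism $X'\to X$ such that $f$ is 1-stable on $X'$. Diller and Favre~\cite{DF} solved it for birational surface maps, whereas Favre~\cite{Favre} found monomial surface maps for which it has no solution.

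This paper is about monomial maps in arbitrary dimension. Throughout, $N\cong\Z^m$ is a lattice and $\phi:N\to N$ is a $\Z$-linear map with $\det\phi\ne0$. For each fan $\Delta$ in $N$ it induces a monomial selfmap $f$ of the toric variety $X(\Delta)$. Jonsson and Wulcan~\cite[Theorem~A]{JW} proved that if the eigenvalues of $\phi$ are real, positive and distinct, then every fan has a projective simplicial refinement on which $f$ is 1-stable. They showed that some hypothesis is needed even for real eigenvalues, and raised the problem of weakening theirs. We give a necessary and sufficient condition.

Call a nonzero algebraic integer \emph{leading} if none of its Galois conjugates has larger modulus. It is a \emph{Perron number} if it is positive and all its other conjugates have strictly smaller modulus. We say that a Perron number is \emph{realizable} if its minimal polynomial is the characteristic polynomial of a matrix with nonnegative rational entries. The \emph{primary subspaces} of $\phi$ are the spaces $\ker P(\phi)^m\subseteq N_\R$, where $P$ runs over the irreducible factors over $\Q$ of the characteristic polynomial.

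\begin{thmA}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] Every fan $\Delta$ in $N$ has a complete simplicial refinement $\Delta'$ such that $X(\Delta')$ is projective and $f:X(\Delta')\dashrightarrow X(\Delta')$ is 1-stable.
\item[(ii)] The map $f$ is 1-stable on $X(\Delta)$ for some projective simplicial fan $\Delta$ in which every primary subspace is a union of cones.
\item[(iii)] For every leading eigenvalue $\mu$ of $\phi$, the sequence $\mu,\mu^2,\mu^3,\dots$ contains a Perron number, and the first Perron number in it is realizable.
\end{itemize}
\end{thmA}

Thus multiplicities and Jordan blocks play no role. If the characteristic polynomial is a power of an irreducible polynomial, the only primary subspace is $N_\R$. In that case either every fan can be stabilized, or $f$ is 1-stable on no projective simplicial toric variety at all.

Realizability is an instance, over $\Q$, of the nonnegative inverse eigenvalue problem~\cite{NIEP}. In Proposition~\ref{real} we decide it in degree at most three, which makes~(iii) explicit for $m\le3$. For real eigenvalues we obtain the following.

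\begin{corA}
Assume that the eigenvalues of $\phi$ are real. Then~(i) holds if and only if every eigenvalue that is a Perron number is realizable. This is the case if all eigenvalues have the same sign, or if all are integers. When $m\le4$, it is the case if and only if no eigenvalue is a Perron number of negative trace.
\end{corA}

Here the trace of an algebraic number is the sum of its conjugates. One may hope to escape the obstructions by using nontoric modifications. The next result limits what can be gained in this way.

\begin{thmB}
Assume that for every projective fan $\Delta$ there is a birational morphism $Y\to X(\Delta)$, with $Y$ normal, $\Q$-factorial and projective but not necessarily toric, such that $f$ is 1-stable on $Y$. Then every leading eigenvalue of $\phi$ has a power that is a Perron number, and all such powers have nonnegative trace. In particular, if $m\le4$ and the eigenvalues are real, then~(i) holds.
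\end{thmB}

The variety $X(\Delta')$ in Theorem~A may have quotient singularities. Jonsson and Wulcan also asked when it can be taken smooth without iterating $f$, and they treated this question for $m=2$. We extend their result on integer eigenvalues~\cite[Theorem~C(b)]{JW} to all dimensions.

\begin{thmC}
Assume that the eigenvalues of $\phi$ are integers with $|\mu_1|>\dots>|\mu_m|>0$. Then every fan $\Delta$ in $N$ has a refinement $\Delta'$ such that $X(\Delta')$ is smooth and projective and $f:X(\Delta')\dashrightarrow X(\Delta')$ is 1-stable.
\end{thmC}

By Example~\ref{notsmooth}, integrality cannot be dropped when $m=3$, even for positive eigenvalues.

For $m=2$, Theorem~A is due to Favre~\cite{Favre}, see also~\cite[Theorem~C']{JW}. In higher dimensions, most earlier results going beyond distinct positive eigenvalues either replace $f$ by an iterate, as in~\cite[Theorem~A']{JW} and~\cite[Theorem~1.1]{Lin3}, or do not refine a given fan, as in~\cite[Theorem~B]{JW} and~\cite{Lin1,LW}. Lin~\cite{Lin3} does stabilize $f$ itself on a refinement when $\phi$ is diagonalizable and its eigenvalues have arguments in $\pi\Q$ and at most two different moduli. Obstructions on toric models appear in~\cite[Theorem~4.7]{Lin1} and~\cite[Example~6.3]{JW}. Kuznetsova~\cite{Kuz} excludes all smooth stable models for certain birational monomial maps in dimension three. The first step in the proof of Theorem~B uses, as she does, the nonnegative action of $f$ on boundary divisors.

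We do not obtain a complete criterion for smooth or for nontoric stabilization. Also, when~(iii) fails, $f$ may still be stable on particular fans that are not compatible with the primary subspaces. An example on $\mathbf P^3$ is given in~\cite{Lin3}, and we do not classify such fans.

\medskip
As in~\cite{Favre,JW}, we prove stability by finding cones that are mapped into each other and absorb the orbits of all rays. In~\cite{JW} these cones are indexed by the invariant rational subspaces, of which there may now be infinitely many. We instead attach a cone to the asymptotic direction of each orbit that has to be absorbed. Its generators come from the adjugate of $xI-B$, where $B$ is a nonnegative matrix provided by~(iii). To insert the cones we refine the fan freely. At the end we delete the auxiliary rays, so that their orbits never have to be controlled. Deleting rays destroys smoothness, and Theorem~C requires a different construction.

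Sections~\ref{sec:toric}--\ref{sec:perron} contain preliminaries on fans, stability and Perron numbers. Theorems~A, B and~C are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}, and Section~\ref{sec:ex} is devoted to examples.

\section{Toric varieties}\label{sec:toric}

\subsection{Fans and refinements}
We refer to~\cite{CLS} for toric varieties. Let $M$ be the lattice dual to $N$. Cones in a fan are rational and strictly convex, and $\interior\sigma$ is the relative interior of $\sigma$. The \emph{generators} of a cone or a fan are the primitive lattice vectors on its rays. If $\Delta$ is complete and $v\in N_\R$, then $\sigma_\Delta(v)$ is the cone of $\Delta$ with $v$ in its relative interior. A fan $\Delta'$ \emph{refines} $\Delta$ if every cone of $\Delta$ is a union of cones of $\Delta'$. A complete fan is \emph{projective} if it has a strictly convex support function, that is, a convex function whose maximal domains of linearity are the maximal cones. We use the following standard facts, see~\cite[\S6.1 and \S11.1]{CLS}.

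\begin{itemize}
\item[(F1)] A finite spanning set $\Xi\subseteq M_\Q$ cuts out a projective fan, with support function $\sum_{\xi\in\Xi}|\xi|$. Hence any fan has a projective refinement such that finitely many given rational linear forms have constant sign ($-1$, $0$ or $1$) on the relative interior of each cone. The coarsest common refinement of two projective fans is projective.
\item[(F2)] Star subdivision of a complete fan at a rational ray keeps the cones not containing the ray, and preserves being simplicial and being projective. It preserves regularity if the ray is spanned by the sum of the generators of a cone.
\item[(F3)] A projective fan has a regular projective refinement that contains all its regular cones.
\item[(F4)] Let $h$ be a strictly convex support function for $\Delta$, and let $k$ be a continuous function that is convex and piecewise linear on each maximal cone $\sigma$. For small $\epsilon>0$, the function $h+\epsilon k$ is convex, and its maximal domains of linearity are those of the functions $k|_\sigma$.
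\end{itemize}

\subsection{Incorporating cones and deleting rays}
The next lemma is the usual lifting construction of triangulations. Its first corollary is a form of~\cite[Lemmas~1.1 and~1.3]{JW}, where the argument is credited to Barvinok.

Let $\Delta$ be a projective fan, $A\subseteq N_\Q\setminus\{0\}$ a finite set containing the generators of $\Delta$, and $k:A\to\Q$ a function. Call a linearly independent set $J\subseteq A$ \emph{exposed} if there are a cone $\sigma\in\Delta$ containing $J$ and a linear form $\xi$ such that $\xi=k$ on $J$ and $\xi<k$ on $(A\cap\sigma)\setminus J$.

\begin{lma}\label{lift}
There is a projective simplicial refinement of $\Delta$ whose rays are spanned by elements of $A$ and which contains the cone spanned by each exposed set.
\end{lma}

\begin{proof}
Exposed sets are linearly independent, so they stay exposed when $k$ is slightly perturbed. We may thus assume that no linear form agrees with $k$ on a linearly dependent subset of $A$. For $v\in\sigma\in\Delta$ put
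\[
\check k(v)=\min\Big\{\sum_{a\in A\cap\sigma}t_ak(a)\ \Big|\ t_a\ge0,\ \sum_{a\in A\cap\sigma}t_aa=v\Big\}.
\]
This does not depend on $\sigma$, since only vectors in the face $\sigma_\Delta(v)$ can occur with $t_a>0$. On $\sigma$, the function $\check k$ is convex and piecewise linear. It subdivides $\sigma$ into the cones spanned by the sets $\{a\in A\cap\sigma\mid\xi(a)=k(a)\}$, where $\xi$ is linear and $\xi\le k$ on $A\cap\sigma$. These cones are simplicial. Now apply (F4) to $\check k$.
\end{proof}

\begin{cor}\label{insert}
Let $\Sigma$ be a projective simplicial fan, $\tau'$ a proper face of $\sigma\in\Sigma$, and $w_1,\dots,w_d\in\interior\sigma$ rational vectors that are linearly independent modulo the span of $\tau'$. Then some projective simplicial refinement of $\Sigma$ contains $\tau'+\sum\R_+w_i$, as well as every cone of $\Sigma$ that does not contain $\sigma$.
\end{cor}

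\begin{proof}
We may assume $\dim\sigma\ge2$. Choose $\xi\in M_\Q$ vanishing on $\tau'$ and negative on the other generators of $\sigma$. Let $A$ consist of the $w_i$ and the generators of $\Sigma$. Put $k(w_i)=\xi(w_i)$, and $k=0$ on the generators. All the cones in question are then spanned by exposed sets.
\end{proof}

\begin{cor}\label{delete}
Let $\Sigma$ be a projective simplicial refinement of a projective fan $\Delta$, and let $R$ be a set of rays of $\Sigma$ containing all rays of $\Delta$. Then $\Delta$ has a projective simplicial refinement whose set of rays is $R$ and which contains every cone of $\Sigma$ all of whose rays are in $R$.
\end{cor}

\begin{proof}
Let $A$ be the set of generators of the rays in $R$, and let $k$ be the restriction to $A$ of a rational strictly convex support function for $\Sigma$.
\end{proof}

\section{Monomial maps}\label{sec:mon}

\subsection{Pullback and valuations}
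Let $f$ be a dominant rational selfmap of a normal $\Q$-factorial complex projective variety $Y$. We understand 1-stability as an identity on $\pic(Y)\otimes\Q$. Valuations on $\C(Y)$ are real valued and trivial on $\C$. A valuation $\nu$ has a center $c(\nu)$, which is a point of the scheme $Y$, and it is evaluated on $\Q$-divisors by means of local equations at $c(\nu)$. Put $f_*\nu=\nu\circ f^*$. If $f$ is regular at $c(\nu)$, then
\begin{equation}\label{pull}
f(c(\nu))=c(f_*\nu)\quad\text{and}\quad\nu(f^*D)=(f_*\nu)(D)
\end{equation}
for every divisor $D$. This applies in particular when $\nu=\ord_E$ for a prime divisor $E\subseteq Y$. The following criterion is well known for smooth varieties, cf.~\cite{Sibony,DF}.

\begin{lma}\label{geom}
The map $f$ is 1-stable if and only if it is regular at $c(f^n_*\ord_E)$ for all prime divisors $E\subseteq Y$ and all $n\ge0$.
\end{lma}

\begin{proof}
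Put $\delta_D(\nu)=\nu(f^*D)-(f_*\nu)(D)$. This depends only on the linear equivalence class of $D$, and
\begin{equation}\label{defect}
(f^n)^*f^*D-(f^{n+1})^*D=\sum_E\delta_D(f^n_*\ord_E)\,E.
\end{equation}
So the condition is sufficient, by~\eqref{pull}. Conversely, let $H$ be very ample. Given $\nu$, represent $H$ by a hyperplane section avoiding $c(f_*\nu)$. Then $\delta_H(\nu)=\nu(f^*H)\ge0$. If equality holds, the pullbacks of the affine coordinates on $Y\setminus H$ have no poles near $c(\nu)$, so $f$ is regular at $c(\nu)$ by normality. If $f$ is 1-stable, the divisor~\eqref{defect} with $D=H$ is effective and has trivial class, so it is zero.
\end{proof}

\subsection{Criteria for stability}
Now let $f$ be the monomial map given by $f^*\chi^\xi=\chi^{\xi\circ\phi}$, where $\chi^\xi$, $\xi\in M$, are the characters of the torus. A vector $w\in N_\R$ defines the valuation $\nu_w(\sum c_\xi\chi^\xi)=\min\{\xi(w)\mid c_\xi\ne0\}$, and $f_*\nu_w=\nu_{\phi w}$. For complete $\Delta$, the center of $\nu_w$ on $X(\Delta)$ is the generic point of the orbit associated with $\sigma_\Delta(w)$. The map $f$ is regular there if and only if $\phi(\sigma_\Delta(w))$ lies in a cone of $\Delta$, or equivalently in $\sigma_\Delta(\phi w)$. Since $f$ is a regular selfmap of the torus, Lemma~\ref{geom} gives the criterion of~\cite[\S2.4]{JW} and~\cite{Lin1}.

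\begin{cor}\label{toric}
Let $\Delta$ be projective and simplicial. Then $f$ is 1-stable on $X(\Delta)$ if and only if $\phi(\sigma_\Delta(\phi^nv))\subseteq\sigma_\Delta(\phi^{n+1}v)$ for all generators $v$ of $\Delta$ and all $n\ge0$.
\end{cor}

A \emph{trap} in $\Delta$ is a subfan $\cT$ such that $\phi$ maps each cone of $\cT$ into a cone of $\cT$. We write $|\cT|$ for its support. A ray of $\Delta$ is \emph{settled} if $\phi$ maps it onto a ray of $\Delta$ or into $|\cT|$. If all rays are settled, then each cone $\sigma_\Delta(\phi^nv)$ above is a ray or belongs to $\cT$. Hence we have:

\begin{cor}\label{trap}
If a projective simplicial fan $\Delta$ contains a trap for which all rays are settled, then $f$ is 1-stable on $X(\Delta)$.
\end{cor}

\section{Perron numbers}\label{sec:perron}

We use the Perron--Frobenius theorem in the following form. After a permutation of the indices, a nonnegative matrix is block triangular with irreducible diagonal blocks. The spectral radius of such a block is a simple eigenvalue with a positive eigenvector. The eigenvalues of maximal modulus, if nonzero, have arguments in $\pi\Q$. For background on Perron numbers and invariant cones, see Lind~\cite{Lind}.

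\subsection{Powers and linear recurrences}

\begin{lma}\label{powers}
Let $\mu$ be a nonzero algebraic integer.
\begin{itemize}
\item[(a)] If $\mu>0$ and $n\ge1$, then $\mu$ is Perron if and only if $\mu^n$ is Perron and $\Q(\mu^n)=\Q(\mu)$.
\item[(b)] Some power $\mu^n$, $n\ge1$, is Perron if and only if $\mu$ is leading and its conjugates of modulus $|\mu|$ have arguments in $\pi\Q$. These exponents $n$ are then the positive multiples of an integer $q(\mu)\ge1$.
\item[(c)] Positive powers of a realizable Perron number are realizable.
\end{itemize}
\end{lma}

\begin{proof}
A positive $\mu$ is Perron exactly when $|\iota\mu|<\mu$ for every embedding $\iota:\Q(\mu)\to\C$ other than the inclusion. In that case no such $\iota$ fixes $\mu^n$. This gives~(a), and~(c) follows by taking powers of the matrix.

The first assertion in~(b) holds because the conjugates of $\mu^n$ are the $n$th powers of those of $\mu$. Suppose that $\mu^a$ and $\mu^b$ are Perron, with $a<b$. By~(a), both generate the field $L=\Q(\mu^{ab})$. So $\mu^{b-a}$ is a positive element of $L$ whose $a$th power is a Perron number generating $L$. By~(a) it is Perron, and the second assertion follows.
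\end{proof}

An automorphism $g$ of a finite dimensional $\Q$-vector space $W$ is of \emph{Perron type} if each eigenvalue is conjugate to a Perron number. These Perron numbers are themselves eigenvalues, and we call them the \emph{Perron eigenvalues}.

\begin{lma}\label{seq}
Let $g$ be of Perron type, $v\in W$ and $\xi\in W^*$, and assume that $a_n=\xi(g^nv)$, $n\ge0$, is not identically zero. Then $a_n\sim cn^k\lambda^n$ for some real $c\ne0$, some integer $k\ge0$ and some Perron eigenvalue $\lambda$. For $Q\in\Q[x]$, the sequence $a'_n=\xi(g^nQ(g)v)$ has the following properties.
\begin{itemize}
\item[(a)] $a'_n/a_n\to Q(\lambda)$.
\item[(b)] If $Q$ is the minimal polynomial of the smallest Perron eigenvalue $\theta$, then $a'_n/a_n\ge0$ for large $n$.
\end{itemize}
\end{lma}

\begin{proof}
Write $a_n=\sum_\alpha A_\alpha(n)\alpha^n$, with $\alpha$ running over the eigenvalues and $A_\alpha\in\overline\Q[x]$. The expression is unique and $a_n$ is rational, so the polynomials attached to conjugate eigenvalues are conjugate. Let $\lambda$ be the largest Perron eigenvalue with $A_\lambda\ne0$. Every other $\alpha$ with $A_\alpha\ne0$ then has $|\alpha|<\lambda$. This gives the asymptotics and~(a).

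In~(b), if $\lambda>\theta$, then $Q(\lambda)>0$ and we are done. If $\lambda=\theta$, only conjugates of $\theta$ occur, all with $\deg A_\alpha=k$. For $k=0$ we get $a'_n=0$. For $k>0$ we get $a'_n\sim ck\theta Q'(\theta)n^{k-1}\theta^n$, and $Q'(\theta)>0$.
\end{proof}

\subsection{Realizability}
The next result is needed only to make condition~(iii) explicit. Its analogue for real matrices is classical, see~\cite{LL,Reams,NIEP}, and we adapt the known arguments to obtain rational entries.

\begin{prop}\label{real}
Let $\theta$ be a Perron number of degree $d$.
\begin{itemize}
\item[(a)] If $d\le2$, or if all conjugates of $\theta$ are positive, then $\theta$ is realizable.
\item[(b)] If $d\le4$ and all conjugates are real, then $\theta$ is realizable if and only if its trace is nonnegative.
\item[(c)] If the minimal polynomial is $x^3-ax^2+bx-c$, then $\theta$ is realizable if and only if $a\ge0$ and $a^2\ge3b$.
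\end{itemize}
\end{prop}

\begin{proof}
The trace conditions are clearly necessary. If $B$ realizes $\theta$ in~(c), then $b\le\sum_{i<j}B_{ii}B_{jj}\le a^2/3$. It remains to construct matrices. The case $d=1$ is trivial. If $d=2$, then $\theta=s+\sqrt t$ with $s,t\in\Q_{>0}$, and we take $\bigl(\begin{smallmatrix}s&1\\t&s\end{smallmatrix}\bigr)$.

Let $\theta_2,\dots,\theta_d$ be the other conjugates. We claim that $\theta$ is realizable if $(\theta',\theta_2,\dots,\theta_d)$ is the spectrum of a real nonnegative matrix $C$ for some $\theta'$ with $\max|\theta_j|<\theta'<\theta$. Replace $C$ by the direct sum of its irreducible diagonal blocks, the first one having spectral radius $\theta'$. After conjugating by a positive diagonal matrix, each block has constant row sums. Add nonnegative numbers to the first column, below the first block, so that all row sums become $\theta'$. The spectrum is unchanged. Now add $(\theta-\theta')/d$ to every entry. The vector $\1=(1,\dots,1)^t$ acquires the eigenvalue $\theta$, and the action on $\R^d/\R\1$ is unchanged. We get a positive matrix of the form $S^{-1}C_\theta S$, where $C_\theta$ is the companion matrix of $\theta$ and $S$ is real. Perturbing $S$ to a rational matrix proves the claim.

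Taking $C$ diagonal completes~(a). By Loewy and London~\cite{LL}, a list of at most four real numbers is the spectrum of a nonnegative matrix if its sum is nonnegative and its largest element has maximal modulus. This gives~(b) when the trace is positive.

Let $d=3$, $a\ge0$ and $a^2\ge3b$. The number $\theta-a/3$ is a root of $x^3-\beta x-\gamma$, where
\[
\beta=a^2/3-b\ge0,\qquad\gamma=(\theta-a/3)(\theta_2-a/3)(\theta_3-a/3).
\]
We have $\gamma>0$ if $\theta_2,\theta_3$ are not real. The same holds if they are real and $a=0$, since both are then negative. In these cases we add $(a/3)I$ to the companion matrix of $x^3-\beta x-\gamma$. As $a^2\ge3b$ is automatic for real roots, this proves~(c), and~(b) for $d=3$.

Finally, let the minimal polynomial $P=x^4-\beta x^2-\gamma x-\delta$ have real roots, with power sums $s_k$. Then $2\beta=s_2>0$ and $16\delta+4\beta^2=4s_4-s_2^2\ge0$. Moreover $2\gamma\theta=P(-\theta)>0$. Thus
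\[
\begin{pmatrix}0&1&0&0\\ \beta/2&0&1&0\\ \gamma&0&0&1\\ \delta+\beta^2/4&0&\beta/2&0\end{pmatrix}
\]
is nonnegative, and its characteristic polynomial is $P$.
\end{proof}

\section{Stabilization - Proof of Theorem A}\label{sec:A}

The implication (i)$\Rightarrow$(ii) follows from (F1), since primary subspaces are rational. We first prove (ii)$\Rightarrow$(iii), and then (iii)$\Rightarrow$(i).

\subsection{Necessity}\label{nec}
Let $\Delta$ be as in~(ii), let $\mu$ be a leading eigenvalue, and let $V$ be the corresponding primary subspace. Choose a generator $v\in V$ of $\Delta$ and put $\sigma_n=\sigma_\Delta(\phi^nv)\subseteq V$. By Corollary~\ref{toric}, $\phi(\sigma_n)\subseteq\sigma_{n+1}$.

Suppose that $\sigma_{n+r}=\sigma_n$ with $r\ge1$. In the basis of generators of $\sigma_n$, the restriction of $\phi^r$ to the span of $\sigma_n$ is a nonnegative rational matrix $B$. As $\sigma_n\subseteq V$, its characteristic polynomial is a power of the minimal polynomial of $\mu^r$. Such $n$ and $r$ exist because $\Delta$ is finite. By the Perron--Frobenius theorem, the conjugates of $\mu$ of modulus $|\mu|$ have arguments in $\pi\Q$. Thus $q=q(\mu)$ is defined. Put $\theta=\mu^q$.

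Now $\phi^q$ is of Perron type on $V\cap N_\Q$. By Lemma~\ref{seq}, every rational linear form has eventually constant sign along the sequence $\phi^{qn}v$. Hence $\sigma_{qn}$ is independent of $n$ for large $n$, and we may take $r=q$ above. The characteristic polynomial of an irreducible diagonal block of $B$ is a power of the minimal polynomial of $\theta$, and has $\theta$ as a simple root. So this block realizes $\theta$, which proves~(iii).

\subsection{Ends of orbits}\label{ends}
Assume~(iii) from now on. Let $p\ge1$ be a common multiple of the numbers $q(\mu)$, for $\mu$ a leading eigenvalue. Then $\psi=\phi^p$ is of Perron type on $N_\Q$. For $v\in N_\Q$, Lemma~\ref{seq} allows us to define a function $\omega(v):M_\Q\to\{-1,0,1\}$ by
\[
\omega(v)(\xi)=\sgn\xi(\psi^nv)\quad\text{for }n\gg0.
\]
We call $\omega=\omega(v)$ the \emph{end} of $v$. It amounts to a preorder on $M$, that is, to a point of the Zariski--Riemann space of~\cite{EI}. Three properties follow from the definition.

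First, the subspace $W(\omega)=\Q[\psi]v$ depends only on $\omega$. Indeed, it is the common kernel of the forms $\xi$ with $\omega(\xi)=0$.

Second, $\phi$ acts on ends by $(\phi\omega)(\xi)=\omega(\xi\circ\phi)$. We have $\phi\omega(v)=\omega(\phi v)$, $W(\phi\omega)=\phi W(\omega)$ and $\phi^p\omega=\omega$.

Third, a complete fan $\Sigma$ contains a unique cone $\Sigma[\omega]$ such that every $v$ with end $\omega$ satisfies $\psi^nv\in\interior\Sigma[\omega]$ for large $n$. This is because $\sigma_\Sigma(u)$ is determined by the signs of finitely many rational forms at $u$. The span of $\Sigma[\omega]$ contains $W(\omega)$.

\subsection{Vectors adapted to an end}
The following lemma is the only place where realizability is used.

\begin{lma}\label{key}
Let $\omega$ be a nonzero end, $q$ its exact period under $\phi$, and $g=\phi^q$. There are $d\ge1$, vectors $v',w_1,\dots,w_d\in W(\omega)$ and a nonnegative $d\times d$ matrix $B$ such that, with $\omega'=\omega(v')$:
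\begin{itemize}
\item[(1)] the $w_i$ have end $\omega$ and form a basis of $W(\omega)/W(\omega')$;
\item[(2)] $g\omega'=\omega'$, and $\omega(\xi)\ge0$ implies $\omega'(\xi)\ge0$;
\item[(3)] $gw_i=v'+\sum_jB_{ij}w_j$ for all $i$.
\end{itemize}
\end{lma}

\begin{proof}
Write $\omega=\omega(v)$ and $W=W(\omega)$. Note that $q$ divides $p$ and that $gW=W$. Hence $gv=G(\psi)v$ for some $G\in\Q[x]$, and so $g=G(\psi)$ on $W$.

We first show that $g|_W$ is of Perron type. Let $\lambda$ be a Perron eigenvalue of $\psi|_W$, with minimal polynomial $P_\lambda$. Choose $\xi\in M_\Q$ vanishing on $P_\lambda(\psi)W$ but not on $W$. The sequence $\xi(\psi^nv)$ is nonzero and involves only conjugates of $\lambda$. By Lemma~\ref{seq}(a), and since $v$ and $gv$ have the same end,
\[
G(\lambda)=\lim_{n\to\infty}\frac{\xi(\psi^ngv)}{\xi(\psi^nv)}\ge0.
\]
Also $G(\lambda)^{p/q}=\lambda$ and $G(\lambda)\in\Q(\lambda)$. By Lemma~\ref{powers}(a), $G(\lambda)$ is Perron. Every eigenvalue of $g|_W$ is conjugate to such a number, as required.

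Consequently, for $u\in W$, the sign of $\xi(g^nu)$ is eventually constant, and equal to $\omega(u)(\xi)$. In particular $g\omega(u)=\omega(u)$ and $W(\omega(u))=\Q[g]u$.

Let $\theta$ be the smallest Perron eigenvalue of $g|_W$, let $P$ be its minimal polynomial and $d=\deg P$. We have $\theta=\mu^q$ for an eigenvalue $\mu$ of $\phi$. By Lemma~\ref{powers}(b), $\mu$ is leading and $q(\mu)$ divides $q$. By~(iii) and Lemma~\ref{powers}(c), $P(x)=\det(xI-B)$ for a nonnegative rational matrix $B$. Define polynomials $b_i\in\Q[x]$ by
\[
(b_1(x),\dots,b_d(x))^t=\adj(xI-B)\,\1.
\]
They are monic of degree $d-1$ and satisfy
\begin{equation}\label{adjugate}
xb_i(x)=P(x)+\sum_jB_{ij}b_j(x).
\end{equation}
For $x>\theta$, the vector $\adj(xI-B)\1=P(x)\sum_{n\ge0}x^{-n-1}B^n\1$ is positive. Moreover $b_i(\theta)\ne0$, since $\deg b_i<d$. Hence $b_i>0$ on $[\theta,\infty)$.

Put $w_i=b_i(g)v$ and $v'=P(g)v$. Then~(3) follows from~\eqref{adjugate}. Applying Lemma~\ref{seq} to $g|_W$, we get $\omega(w_i)=\omega$ from part~(a), and the implication in~(2) from part~(b). Finally $W(\omega')=P(g)W$, so $W/W(\omega')\cong\Q[x]/(P)$ is a simple $\Q[g]$-module of dimension $d$. The classes of the $w_i$ are nonzero and by~(3) they span a submodule. So they form a basis.
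\end{proof}

\subsection{Incorporation of cones}

\begin{prop}\label{absorb}
Every projective fan $\Delta$ has a projective simplicial refinement $\Sigma$ containing a trap $\cT$ such that, for each ray $\rho$ of $\Delta$, we have $\phi^n(\rho)\subseteq|\cT|$ for large $n$.
\end{prop}

Note that nothing is claimed about the other rays of $\Sigma$.

\begin{proof}
In each $\phi$-orbit of nonzero ends, fix a representative $\omega$ and data as in Lemma~\ref{key}. Let $\Omega$ be the smallest $\phi$-invariant set of ends that contains the ends of the generators of $\Delta$, and that contains $\omega'$ whenever it contains a representative $\omega$. It is finite, since orbits are finite and $\dim W(\omega')<\dim W(\omega)$.

Choose finitely many rational forms that cut out the spaces $W(\omega)$, $\omega\in\Omega$, and distinguish the elements of $\Omega$. By (F1) and (F3) there is a projective simplicial refinement $\Sigma$ of $\Delta$ such that
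\begin{equation}\label{sep}
\text{the cones $\Sigma[\omega]$, $\omega\in\Omega$, are distinct, and $\Sigma[\omega]$ spans $W(\omega)_\R$.}
\end{equation}
This property persists under refinement. We shall refine $\Sigma$ until
\begin{equation}\label{goal}
\phi(\Sigma[\omega])\subseteq\Sigma[\phi\omega]
\end{equation}
for all $\omega\in\Omega$. The faces of the cones $\Sigma[\omega]$ then form the required trap.

We treat the orbits in $\Omega$ one at a time, in order of nondecreasing $\dim W(\omega)$. There is nothing to do for the zero end. Let $\omega$ represent the next orbit, use the notation of Lemma~\ref{key}, and put
\[
\sigma_j=\Sigma[\phi^j\omega],\qquad\tau'_j=\Sigma[\phi^j\omega'].
\]
The orbit of $\omega'$ has already been treated, so $\phi(\tau'_j)\subseteq\tau'_{j+1}$. By~(2), $\tau'_q=\tau'_0$. Also by~(2), the inequalities defining $\sigma_j$ hold at $\psi^n\phi^jv'$ for large $n$, so $\tau'_j$ is a face of $\sigma_j$.

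Replacing $v'$ and the $w_i$ by their images under a common power of $\psi$ does not affect their ends or~(1)--(3). We may therefore assume that $v'\in\tau'_0$ and $\phi^jw_i\in\interior\sigma_j$ for $0\le j<q$. Define
\[
\tau_j=\tau'_j+\sum_{i=1}^d\R_+\phi^jw_i,\qquad0\le j<q.
\]
By~(1) and~\eqref{sep}, $\tau_j$ is a simplicial cone of full dimension in $\sigma_j$. Clearly $\phi(\tau_j)\subseteq\tau_{j+1}$ for $j<q-1$, and~(3) gives $\phi(\tau_{q-1})\subseteq\tau_0$.

Use Corollary~\ref{insert} to incorporate $\tau_0,\dots,\tau_{q-1}$ successively. At step $j$, only cones containing $\sigma_j$ are subdivided. The cones $\tau_i$ with $i<j$, the cones $\sigma_i$ with $i>j$, and the cones of the previously treated ends are all different from $\sigma_j$ by~\eqref{sep}, and have dimension at most $\dim\sigma_j$. So they all survive this step.

Since $\psi(\tau_j)\subseteq\tau_j$ and $\phi^jw_1\in\tau_j$ has end $\phi^j\omega$, the cone $\Sigma[\phi^j\omega]$ of the new fan is a face of $\tau_j$. The two cones have the same dimension, so they are equal. Thus~\eqref{goal} holds on the orbit of $\omega$, and it still holds on the earlier orbits.
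\end{proof}

\subsection{Incorporation and deletion of rays}
We now prove~(i). By (F1) we may assume that the given fan $\Delta$ is projective. Let $\Sigma$ and $\cT$ be as in Proposition~\ref{absorb}. Let $R$ consist of the rays of $\cT$, the rays $\rho$ of $\Delta$, and those of their images $\phi^n(\rho)$, $n\ge1$, that are not contained in $|\cT|$. This is a finite set, and $\phi$ maps each of its elements onto an element of $R$ or into $|\cT|$.

Make a star subdivision of $\Sigma$ at each element of $R$ that is not yet a ray. These elements are not contained in $|\cT|$, so $\cT$ remains a subfan. Corollary~\ref{delete} now gives a projective simplicial refinement $\Delta'$ of $\Delta$ that contains $\cT$ and has $R$ as its set of rays. All these rays are settled, so $f$ is 1-stable on $X(\Delta')$ by Corollary~\ref{trap}. This completes the proof of Theorem~A.

\subsection{Proof of Corollary A'}
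Suppose that the eigenvalues are real and that $\mu$ is a leading one. Then $\mu^2$ is a Perron number with positive conjugates, so it is realizable by Proposition~\ref{real}(a). Hence~(iii) imposes a condition only when $\mu$ itself is Perron. The remaining assertions follow from parts~(a) and~(b) of the same proposition.

\section{Proof of Theorem B}\label{sec:B}

Let $\mu$ be a leading eigenvalue with minimal polynomial $P$, and choose a primitive vector $v\in N\cap\ker P(\phi)$. Let $\Delta$ be a regular projective fan having $v$ as a generator. Put $X=X(\Delta)$, and let $\pi:Y\to X$ be as in the theorem. The valuation $\nu_v$ is the order of vanishing along a prime divisor of $X$, hence along one of $Y$. By Lemma~\ref{geom},
\begin{equation}\label{regular}
f\text{ is regular at the center of }\nu_{\phi^nv}\text{ on }Y\text{ for all }n\ge0.
\end{equation}

\subsection{Existence of a Perron power}
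Let $\partial X$ be the reduced toric boundary and $E_1,\dots,E_k$ the components of $\pi^*\partial X$. The center of a valuation on $X$ lies in the torus exactly when the valuation vanishes on all monomials, and this property is preserved by $f_*$. Hence the pullback of $E_i$ under any iterate of $f$ is supported on $\bigcup E_j$. In particular $f^*E_i=\sum_jB_{ij}E_j$ for a nonnegative matrix $B$.

Put $a_n=(\nu_{\phi^nv}(E_i))_{i}\in\R_+^k$. By~\eqref{regular} and~\eqref{pull}, $a_{n+1}=Ba_n$. Define $t_i\in N$ by $\xi(t_i)=\ord_{E_i}\chi^\xi$. Evaluating $\nu_{\phi^nv}$ on $\dv\chi^\xi=\sum\xi(t_i)E_i$ gives
\begin{equation}\label{trop}
\phi^nv=\sum_ia_{n,i}t_i.
\end{equation}
Since $E_i\le\pi^*\partial X$ and $w\mapsto\nu_w(\partial X)$ is piecewise linear, we also have $\|a_n\|=O(\|\phi^nv\|)=O(|\mu|^n)$.

Discard the indices $i$ for which $a_{n,i}=0$ for all $n$. The relations above still hold, and now $a_0+\dots+a_l$ is a positive vector for some $l$. So the spectral radius of $B$ is at most $|\mu|$. If $Q$ is the characteristic polynomial of $B$, then $Q(\phi)v=0$ by~\eqref{trop}, so $P$ divides $Q$. The conjugates of $\mu$ of modulus $|\mu|$ are therefore eigenvalues of $B$ of maximal modulus. By the Perron--Frobenius theorem and Lemma~\ref{powers}(b), some power of $\mu$ is Perron.

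\subsection{The trace}
Let $\theta=\mu^q$ be any Perron power. Put $g=\phi^q$, $F=f^q$ and $W=\Q[g]v$. The characteristic polynomial of $g|_W$ is the minimal polynomial of $\theta$. Hence there are an eigenvector $e\in W_\R$ and a linear form $\ell$ on $W_\R$ with $\ell(v)=\ell(e)=1$ and
\begin{equation}\label{conv}
\theta^{-n}g^nw\to\ell(w)e\quad\text{for all }w\in W_\R.
\end{equation}
The rational forms on $W$ that vanish at $e$ constitute a proper invariant subspace of $W^*$, which must be zero. Thus $M_0=\{\xi\in M\mid\xi(e)=0\}$ equals $M\cap W^\perp$. We now take $\Delta$ so fine that $\sigma=\sigma_\Delta(e)$ lies in $W_\R$ and $\ell>0$ on $\sigma\setminus\{0\}$, and we choose $Y$ accordingly. Let $y$ be the center of $\nu_e$ on $Y$.

Every nonzero rational function can be written as
\begin{equation}\label{initial}
z=\chi^\xi\,\frac{A_0+A_+}{A'_0+A'_+},
\end{equation}
where $A_0,A_0'\in\C[M_0]$ are nonzero and $A_+,A'_+$ are linear combinations of monomials $\chi^\zeta$ with $\zeta(e)>0$. We draw two conclusions from this.

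First, $F$ is regular at $y$ and fixes $y$. Let $z$ run through finitely many generators of the coordinate ring of an affine neighborhood of $y$, so that $\xi(e)\ge0$, and let $w\in W_\R$ be close to $e$. If $\xi(e)>0$, then $\nu_w(z)>0$. If $\xi(e)=0$, then $\nu_w(z-\chi^\xi A_0/A'_0)>0$. The fraction field of $\C[M_0]$ embeds in the residue field of $\nu_w$, and we see that the residue of $z$ is an element of this field that does not depend on $w$. So $\nu_w$ has center $y$. By~\eqref{conv}, $y$ is the center of $\nu_{g^nv}$ for all large $n$, and the assertion follows from~\eqref{regular}.

Second, for each $z\ne0$ and all large $n$, the function $(F^n)^*z$ is a monomial times a unit of $\cO_{Y,y}$. Indeed, if $\zeta(e)>0$, then $\zeta\circ g^n>0$ on $\sigma\setminus\{0\}$ for large $n$, by~\eqref{conv}. So the numerator and denominator in~\eqref{initial} pull back to units at $\pi(y)$, the generic point of the orbit associated with $\sigma$.

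Every divisor on $\operatorname{Spec}\cO_{Y,y}$ has a principal multiple. By the first conclusion, the rule $F^*\dv z=\dv F^*z$ defines an action on the $\Q$-divisors of this local scheme. It preserves effectivity, and it preserves the space $\cD$ spanned by the $E_i$ through $y$. Thus $F^*|_\cD$ has a nonnegative matrix. The monomial $\chi^\xi$ is a unit at $y$ if and only if $\xi\in M_0$. So $\xi\mapsto\dv\chi^\xi$ embeds $W^*$ in $\cD$, and $F^*$ acts on $W^*$ as the transpose of $g|_W$. By the second conclusion, $F^*$ is nilpotent on $\cD/W^*$. The trace of $\theta$ therefore equals the trace of $F^*|_\cD$, which is nonnegative.

The last assertion of Theorem~B now follows from Corollary~A'.

\section{Smooth stabilization - Proof of Theorem C}\label{sec:C}

Let $e_1,\dots,e_m\in N$ be eigenvectors for $\mu_1,\dots,\mu_m$, and let $x_1,\dots,x_m\in M_\Q$ be the dual basis. Put $s_i=\sum_{j>i}|x_j|$ and
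\[
\Gamma_\epsilon=\{v\in N_\R\mid\text{for each $i$, either $x_i(v)=0$ or $s_i(v)\le\epsilon|x_i(v)|$}\}.
\]
By (F1) and (F3), $\Delta$ has a regular projective refinement $\Sigma$ such that all forms $\sum c_ix_i$ with $c_i\in\{-1,0,1\}$ have constant sign on the relative interior of each cone. In particular $|x_i|$ and $s_i$ are linear on each cone. We refine $\Sigma$ several times without changing its name, always keeping it regular and projective.

There are three stages. We construct a trap, we enclose all rays in invariant regions that are uniformly attracted to the trap, and we settle the rays by shrinking these regions. The last stage generalizes the two-dimensional argument in~\cite[\S3.2]{JW}.

\subsection{Full sets}
Call $U\subseteq N_\R$ \emph{full} for $\Sigma$ if $U\cap\sigma$ is a face of $\sigma$ for every $\sigma\in\Sigma$. For simplicial $\Sigma$, this means that $U$ is the union of all cones whose rays belong to a given set. Fullness is preserved by intersections and by refining the fan. The point of the notion is that refinements can be confined to a full set.

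\begin{lma}\label{local}
Let $U$ be full for a regular projective fan $\Sigma$, and let $\Sigma^*$ be a projective refinement of $\Sigma$. Then $\Sigma$ has a regular projective refinement that refines $\Sigma^*$ on $U$, has no new rays outside $U$, and contains every cone common to $\Sigma$ and $\Sigma^*$.
\end{lma}

\begin{proof}
By (F3) we may assume that $\Sigma^*$ is regular. Write each $\sigma\in\Sigma$ as $(\sigma\cap U)+\sigma^\circ$, where $\sigma^\circ$ is spanned by the generators outside $U$. Subdivide it into the regular cones $\tau+\sigma^\circ$, where $\tau\in\Sigma^*$ and $\tau\subseteq\sigma\cap U$. To see that this gives a projective fan, let $r:N_\R\to U$ be the map that is linear on each cone of $\Sigma$, fixes the generators in $U$ and sends the others to zero. Apply (F4) to $h^*\circ r$, where $h^*$ is a strictly convex support function for $\Sigma^*$.
\end{proof}

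\subsection{A regular trap}
We use Section~\ref{ends} with $\psi=\phi^2$. Here $\omega(v)(\xi)$ is the sign of the first nonzero term of $\sum_i\xi(e_i)x_i(v)$, if there is one. So ends correspond to sign vectors $\eta=(\sgn x_i(v))_i$, and $(\phi\eta)_i=\eta_i\sgn\mu_i$. The cone $\Sigma[\eta]$ spans $\sum_{\eta_i\ne0}\R e_i$, and on this cone
\begin{equation}\label{shape}
x_i=0\ \text{ if }\eta_i=0,\qquad s_i\le\eta_ix_i\ \text{ if }\eta_i\ne0.
\end{equation}

For $\eta\ne0$, let $\eta_k$ be its last nonzero entry, and let $\eta'$ be obtained by replacing this entry by $0$. A form that is nonnegative at the end $\eta$ is nonnegative at $\eta'$. So $\Sigma[\eta']$ is a facet of $\Sigma[\eta]$, and $\Sigma[\eta]=\Sigma[\eta']+\R_+w_\eta$ for a generator $w_\eta$. By~\eqref{shape}, $w_\eta$ has sign vector $\eta$. Hence it lies in no other cone $\Sigma[\tilde\eta]$ of the same or smaller dimension. If $u$ is a generator of $\Sigma[\eta']$, star subdivision at $w_\eta+u$ therefore leaves those cones intact and replaces $w_\eta$ by $w_\eta+u$. Repeating this, we can add to $w_\eta$ any lattice point of $\Sigma[\eta']$.

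We arrange that $\phi(\Sigma[\eta])\subseteq\Sigma[\phi\eta]$ by induction on the dimension, treating all $\eta$ of one dimension together. By regularity, $x_k(w_\eta)$ and $x_k(w_{\phi\eta})$ both generate the group $x_k(N\cap W(\eta))$. Hence $\phi w_\eta-|\mu_k|w_{\phi\eta}$ lies in the span of $\Sigma[\phi\eta']$. Put $u_\eta=\psi^n\sum_{i<k}\eta_ie_i$. For large $n$ we have $u_\eta\in\Sigma[\eta']$ and
\[
\phi u_\eta-|\mu_k|u_{\phi\eta}=\psi^n\sum_{i<k}(\phi\eta)_i(|\mu_i|-|\mu_k|)e_i\in\interior\Sigma[\phi\eta'].
\]
Replace each $w_\eta$ by $w_\eta+tu_\eta$, for one large integer $t$. Then $\phi w_\eta-|\mu_k|w_{\phi\eta}\in\Sigma[\phi\eta']$, which completes the induction.

The faces of the cones $\Sigma[\eta]$ now form a trap $\cT$, which will be kept in all later refinements. If $\epsilon$ is small and $v\in\Gamma_\epsilon$, then for each of the finitely many forms $\xi$ defining the cones of $\Sigma$, the sum $\sum_i\xi(e_i)x_i(v)$ has the sign of its first nonzero term. Hence
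\begin{equation}\label{gamma}
\Gamma_\epsilon\subseteq|\cT|\quad\text{for small }\epsilon>0.
\end{equation}

Finally, make a star subdivision at the sum of the generators of each cone of dimension at least two that is not in $\cT$, in order of decreasing dimension. After this, a cone all of whose rays are in $\cT$ belongs to $\cT$. So $|\cT|$ is full.

\subsection{Invariant regions}
We say that $U$ is \emph{invariant} if $\phi(U)\subseteq U$.

\begin{lma}\label{split}
Let $U$ be full and invariant, and let $i<m$. After a refinement that keeps $\cT$ and adds rays only in $U$, there are full invariant sets $U_0,U_+\subseteq U$ and $t>0$ such that every ray in $U$ lies in $U_0$ or in $U_+$, and
\[
x_i=0\ \text{ on }U_0,\qquad s_i\le t|x_i|\ \text{ on }U_+.
\]
\end{lma}

\begin{proof}
All generators considered here lie in $U$. Put $\kappa=|\mu_{i+1}/\mu_i|<1$. Call a generator $c$ \emph{low} if $x_i(c)=0<s_i(c)$. Choose $t$ so large that
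\begin{equation}\label{t}
s_i(a)\le t|x_i(a)|\quad\text{and}\quad s_i(c)\le(1-\kappa)t|x_i(a)|
\end{equation}
for all generators $a$ with $x_i(a)\ne0$ and all low $c$. Call such an $a$ \emph{short} if $s_i(a)\le\kappa t|x_i(a)|$.

As long as some short generator $a$ spans a cone with a low one, make a star subdivision at $a+c$ for each low $c$ that spans a cone with $a$. The cone spanned by $a$ and $c$ lies in $U$ by fullness, and it is not in $\cT$ by~\eqref{shape}. We have
\[
x_i(a+c)=x_i(a),\qquad s_i(a+c)=s_i(a)+s_i(c)\le t|x_i(a)|.
\]
So the set of low generators is unchanged and~\eqref{t} persists. After this step $a$ never again spans a cone with a low generator. Thus each generator is treated at most once, and produces finitely many new ones. In passing from $a$ to $a+c$, the value of $x_i$ is unchanged, while $s_i$ increases by at least a fixed positive amount. Descendants therefore cease to be short after a bounded number of generations, and the process stops.

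Let $U_0=U\cap\{x_i=0\}$, which is full and invariant. Let $U_+$ be the union of the cones in $U$ without low generators. It is full, and $s_i\le t|x_i|$ on it by~\eqref{t}. If $v\in U\setminus U_+$, then $\sigma_\Sigma(v)$ has a low generator and hence no short one, so $s_i(v)>\kappa t|x_i(v)|$. It follows that
\[
\phi(U_+)\subseteq U\cap\{s_i\le\kappa t|x_i|\}\subseteq U_+.\qedhere
\]
\end{proof}

Apply the lemma with $i=1$ to $N_\R$, then with $i=2$ to each of the two resulting sets, and so on. We obtain a finite family $\cU$ of full invariant sets that together contain all rays of $\Sigma$. They all lie in $\Gamma_t$ for some $t$. Since $\phi(\Gamma_t)\subseteq\Gamma_{\kappa t}$ for a fixed $\kappa<1$, it follows from~\eqref{gamma} that there is an $n$ with $\phi^n(U)\subseteq|\cT|$ for all $U\in\cU$.

\subsection{Incorporation of rays}
We have established the following statement for some $n$.
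\begin{itemize}
\item[$(S_n)$] There is a finite family $\cU$ of full invariant sets $U$ with $\phi^n(U)\subseteq|\cT|$, such that every ray of $\Sigma$ is settled or lies in a member of $\cU$.
\end{itemize}
We show that for $n\ge1$, a further refinement keeping $\cT$ satisfies $(S_{n-1})$. Under such a refinement, settled rays stay settled and full sets stay full.

Take $U\in\cU$ and put $U'=U\cap\phi^{-(n-1)}(|\cT|)$. Then $\phi(U)\subseteq U'$, so $U'$ is invariant, and $\phi^{n-1}(U')\subseteq|\cT|$. Let $\Sigma^*$ be the coarsest common refinement of $\Sigma$ and $\phi^{-(n-1)}\Sigma$. It is projective, and it contains $\cT$ because $\cT$ is a trap. Since $U$ and $|\cT|$ are full for $\Sigma$, the set $U'$ is full for $\Sigma^*$. Apply Lemma~\ref{local} to $U$ and $\Sigma^*$. Each cone of the new fan meets $U$ in a face that lies in a cone of $\Sigma^*$. So $U'$ is now full for $\Sigma$.

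Next consider the images under $\phi$ of all rays of $\Sigma$ in $U$. They lie in $U'$. Form a new fan $\Sigma^*$ by star subdivision at those images that are not contained in $|\cT|$, and apply Lemma~\ref{local} to $U'$ and $\Sigma^*$. This keeps $\cT$, settles all the rays just considered, and creates rays only in $U'$. We may therefore replace $U$ by $U'$ in $\cU$. Doing so for each member in turn gives $(S_{n-1})$.

We arrive at $(S_0)$, which implies that all rays are settled. By Corollary~\ref{trap}, $f$ is 1-stable on the smooth projective variety $X(\Sigma)$. This proves Theorem~C.

\section{Examples}\label{sec:ex}

\begin{ex}
The map $\phi$ given after~\cite[Example~6.3]{JW} has the irreducible characteristic polynomial $x^3+x^2-10x-11$, with roots near $3.200$, $-3.086$ and $-1.114$. It was shown there to have no stable simplicial toric model. Its leading eigenvalue is a Perron number of trace $-1$. By Theorem~B, there is a projective toric threefold on which no normal $\Q$-factorial projective modification, toric or not, stabilizes $f$. On the other hand, no eigenvalue of $-\phi$ is a Perron number. By Corollary~A', the map associated with $-\phi$ can be stabilized starting from any fan.
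\end{ex}

\begin{ex}
The polynomials $x^3-x-1$ and $x^3-2x^2+2x-2$ are irreducible, and each has a Perron root and two nonreal roots. Let $\phi$ be one of their companion matrices. By Theorem~A and Proposition~\ref{real}(c), in the first case every fan can be stabilized. In the second case $a^2=4<6=3b$, so $f$ is 1-stable on no projective simplicial toric variety. Here the roots have moduli near $1.544$, $1.138$, $1.138$, and the traces $2,0,2,8,\dots$ of the powers of $\phi$ are all nonnegative. Thus realizability cannot be replaced by nonnegativity of traces in Theorem~A.
\end{ex}

\begin{ex}\label{notsmooth}
Let $\zeta=2\cos(2\pi/7)$ and let $N=\Z[\zeta]$, the ring of integers of the cubic field of discriminant $49$. Let $\phi$ be multiplication by $26-(1+\zeta)^4$. Its eigenvalues are
\[
\mu_1\approx25.905,\qquad\mu_2\approx25.586,\qquad\mu_3\approx0.508,
\]
so $\epsilon=(\mu_1-\mu_2)/(\mu_2-\mu_3)<0.013$. We claim that $f$ is 1-stable on no smooth projective toric variety.

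Otherwise Section~\ref{nec} gives a nonzero invariant regular cone. It has dimension three, since the characteristic polynomial is irreducible. So $\phi$ has a nonnegative matrix $B$ in a basis $v_1,v_2,v_3$ of $N$. For $x>\max_iB_{ii}$, the function $\det(xI-B)/\prod_i(x-B_{ii})$ is either strictly increasing or identically $1$. Hence $B_{ii}\ge\mu_2$ for some $i$, an observation that goes back to Perfect~\cite{Perfect}.

Let $v_1^*,v_2^*,v_3^*$ be the dual basis for the trace form, and let $\alpha_1,\alpha_2,\alpha_3$ be the images of $v_iv_i^*$ under the embeddings corresponding to $\mu_1,\mu_2,\mu_3$. As $v_iv_i^*$ is a nonzero element of the inverse different, $|\alpha_1\alpha_2\alpha_3|\ge1/49$. We have $(B^n)_{ii}=\sum_k\alpha_k\mu_k^n$, and this number lies in $[0,\mu_1^n]$. Taking $n=0$ and $n\to\infty$ gives $\sum\alpha_k=1$ and $0\le\alpha_1\le1$. Taking $n=1$ gives
\[
0\le B_{ii}-\mu_2=\alpha_1(\mu_1-\mu_2)-\alpha_3(\mu_2-\mu_3)\le\mu_1-\mu_2.
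\]
Thus $|\alpha_3|\le\epsilon$ and $|\alpha_2|\le1+\epsilon$. Therefore $|\alpha_1\alpha_2\alpha_3|\le\epsilon(1+\epsilon)<1/49$, a contradiction.
\end{ex}

\end{document}
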